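\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\hN}{\hat{\mathbf{N}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\hK}{\hat{\mathrm{K}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oa}{\mathbf{a}}
\newcommand{\oad}{\bar{\mathbf{a}}}

\title{\textbf{Q-operators for open spin chains\\ with non-diagonal boundaries}}
\author{Claude}
\date{Autonomous unpublished manuscript}

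\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a polynomial Q-operator for the open rational $\mathfrak{gl}(n)$ spin chain, for every $n$ and every pair of diagonalisable boundary matrices, commuting or not. It is obtained from the trace of an explicit double-row monodromy over the Fock space of $n$ oscillators. When this trace is finite, it is a polynomial and satisfies an inhomogeneous TQ-equation. Otherwise its divergent part is a polynomial and satisfies the homogeneous equation. For the Heisenberg chain with non-parallel boundary fields this gives an operator realisation of the TQ-equation of the off-diagonal Bethe ansatz. For parallel fields it gives back the Q-operators of Frassek and Sz\'ecs\'enyi.
\end{abstract}

\tableofcontents

\section{Introduction}

The Heisenberg spin chain remains integrable when its end spins are coupled to magnetic fields of any strength and direction. Its Hamiltonian
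\begin{equation}\label{eq:H}
\mathbf H=\sum_{i=1}^{L-1}\vec\sigma_i\cdot\vec\sigma_{i+1}+\frac1p\,\vec m\cdot\vec\sigma_1+\frac1q\,\vec m'\cdot\vec\sigma_L\,,
\end{equation}
with unit vectors $\vec m,\vec m'$, is generated by Sklyanin's double-row transfer matrix \cite{Skl}.

Baxter's Q-operator \cite{Bax} is the member of the commuting family whose eigenvalues vanish at the Bethe roots. For parallel fields, Frassek and Sz\'ecs\'enyi \cite{FS} wrote it as a trace over one oscillator, following the closed-chain construction of \cite{BLMS}. They showed that it is a polynomial, commutes with the transfer matrix and obeys the TQ-equation. They asked for extensions to non-diagonal boundary matrices and to higher rank. For diagonal boundaries their construction has since been extended to the XXZ chain \cite{BT,VW,Ts20} and to arbitrary spin \cite{FS2}.

Non-parallel fields are different in nature, since the homogeneous TQ-equation has no polynomial solution. Cao, Yang, Shi and Wang proposed adding an inhomogeneous term \cite{CYSW}. The linear form of their equation is due to Nepomechie \cite{Nep}, and a nested version for higher rank appears in \cite{CYSW2}. The existence of polynomial solutions was proved eigenvalue by eigenvalue, see \cite{KMN,CYSW3} for $\mathfrak{gl}(2)$ and \cite{MN} for $\mathfrak{gl}(3)$. This defines an operator through its spectrum, but does not build it from Lax operators. The constructions with an infinite-dimensional auxiliary space in \cite{YNZ,LP} allow non-diagonal boundaries, but lead to homogeneous equations. We know of no earlier trace formula for the polynomial solution of the inhomogeneous equation.

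Here we give such a formula, for $\mathfrak{gl}(n)$ with any $n$ and with no relation between the two boundaries. The proof works with operators throughout and needs neither generic inhomogeneities nor any information about the spectrum. Several ingredients are borrowed. The fusion procedure is that of \cite{MezN,CYSW2}, and the generating function of the fused transfer matrices appears in \cite{Nep}. For closed chains, Q-operators were extracted from the poles of such generating functions in \cite{KLT}, and this was recast in terms of Schwinger bosons in \cite{Ts26}. Our use of derivatives with respect to a boundary matrix resembles the co-derivative of \cite{KV}. What is new is the normalisation of the boundary operators that makes the open-chain trace a polynomial, and the proof that it does so.

Section~\ref{sec:chain} introduces the chain and its fused transfer matrices. Section~\ref{sec:def} defines the Q-operator and states the main theorem, which is proved in Section~\ref{sec:prop}. Section~\ref{sec:heis} specialises to the Heisenberg chain, and Section~\ref{sec:out} lists what remains open. Two computations are deferred to the appendices.

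\section{The open spin chain with general boundaries}\label{sec:chain}

Let $V=\CC^n$ with $n\ge2$, and let $R(z)=z+\PP$, where $\PP$ is the permutation. Let $M,\hat M$ be any two matrices with $M^2=\hat M^2=1$. Denote the dimensions of their $\pm1$ eigenspaces by $r_\pm,\hat r_\pm$, and put
\begin{equation}
\Pi=\tfrac12(1+M)\,,\quad \hat\Pi=\tfrac12(1+\hat M)\,,\quad k(z)=p+zM\,,\quad \hat k(z)=q+z\hat M\,.
\end{equation}
Up to a scalar factor, $\hat k$ is the general non-trivial diagonalisable solution of the boundary Yang-Baxter equation \cite{AACDFR}. The dual solution is
\begin{equation}\label{eq:K}
\cK(z)=(p+z+r_-)\Pi+(p-z-r_+)(1-\Pi)\,,\qquad 2z\,\cK(z)+\tr\cK(z)=(2z+n)\,k(z)\,.
\end{equation}
The transfer matrix on $V^{\otimes L}$ is $\T(z)=\tr_0\cK_0(z)\,\cU_0(z)$, where
\begin{equation}
\cU_0(z)=R_{01}(z-\theta_1)\cdots R_{0L}(z-\theta_L)\,\hat k_0(z)\,R_{0L}(z+\theta_L)\cdots R_{01}(z+\theta_1)\,.
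\end{equation}
Two invariants of the boundaries will matter:
\begin{equation}
\kappa=r_-+\hat r_--n\,,\qquad \Delta=\det(1-\Pi\hat\Pi)\,.
\end{equation}
Changing the signs of all of $M,\hat M,p,q$ leaves $\T$ unchanged and reverses the sign of $\kappa$. \emph{We therefore take $\kappa\ge0$ throughout, without loss of generality.}

To fuse $s$ auxiliary spaces, put $z_i=z+i-1$ and abbreviate $\cU_i=\cU_i(z_i)$, $\cK_i=\cK_i(z_i)$, $R_{ij}=R_{ij}(z_i+z_j)$ and $\bar R_{ij}=R_{ij}(-z_i-z_j-n)$. Define
\begin{equation}\label{eq:fused}
\begin{aligned}
\cU_{[s]}&=(\cU_1R_{12}\cdots R_{1s})(\cU_2R_{23}\cdots R_{2s})\cdots\cU_s\,,\\
\cK_{[s]}&=\cK_s\cdots(\bar R_{2s}\cdots\bar R_{23}\cK_2)(\bar R_{1s}\cdots\bar R_{12}\cK_1)\,.
\end{aligned}
\end{equation}
These operators act on the subspace $S^sV$ and on the quotient $\Lambda^sV$ of $V^{\otimes s}$. For an invariant subquotient $W$ we set
\begin{equation}
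\T_W(z)=\prod_{i<j}\zeta(z_i+z_j)^{-1}\;\tr_W\cK_{[s]}\,\cU_{[s]}\,,\qquad \zeta(u)=-u(u+n)\,,
\end{equation}
and we write $\T_k=\T_{\Lambda^kV}$ and $\bS_s=\T_{S^sV}$. Thus $\T_0=\bS_0=1$ and $\T_1=\bS_1=\T$. All these operators commute at arbitrary spectral parameters, and
\begin{equation}\label{eq:wronski}
\sum_{k=0}^n(-1)^k\,\T_k(z)\,\bS_{s-k}(z+k)=\delta_{s,0}\,.
\end{equation}
Here and below, sequences are zero at negative indices. These standard facts are derived in our normalisation in Appendix~\ref{app:fusion}. Finally, with the Pochhammer symbol $(x)_j=x(x+1)\cdots(x+j-1)$, we put
\begin{equation}
\begin{gathered}
\phi(z)=\prod_{j=1}^L(z^2-\theta_j^2)\,,\qquad F(z)=\frac{(2z)_n\,\phi(z)}{(z+p)_{r_-}(z+q)_{\hat r_-}}\,,\\
\alpha(z)=\frac{2z+n}{2z+1}\,(z+p)(z+q)\,\phi(z+1)\,,\qquad \alpha_k(z)=\prod_{j=0}^{k-1}\alpha(z+j)\,.
\end{gathered}
\end{equation}

\section{Construction of the Q-operator}\label{sec:def}

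\subsection{Lax and boundary operators}

The auxiliary space is the Fock space $\bigoplus_{s\ge0}S^sV$ of $n$ oscillators with $[\oa_i,\oad_j]=\delta_{ij}$. The Lax operator is
\begin{equation}
\bL(z)=z+\bE\,,\qquad \bE=\sum_{i,j}e_{ij}\otimes\oad_j\oa_i\,.
\end{equation}
Let $\N_\pm$ count the quanta in the two eigenspaces of $M$, and $\hN_\pm$ those in the eigenspaces of $\hat M$. Both pairs add up to the total number $\N$, but in general $\N_+$ and $\hN_+$ do not commute. The boundary operators are
\begin{equation}\label{eq:Kops}
\begin{aligned}
\K(z)&=(2z+2\N+n-1)\,(2z+\N)_{n-1}\,\frac{(-1)^{\N_-}\,(z-p+r_++\N_+)_{\N_-}}{(z+p)_{r_-+\N_-}}\,,\\
\hK(z)&=\frac{(-1)^{\hN_-}\,(z-q)_{\hN_-}}{(z+q+\hN_+)_{\hat r_-+\hN_-}}\,.
\end{aligned}
\end{equation}
On each $S^sV$ they are multiples of the fused boundary matrices, cf.~\cite{Ts18}. The boundary Yang-Baxter equation leaves a factor depending on $z$ and $\N$ undetermined, and the choice made in \eqref{eq:Kops} is essential. The contribution of $S^sV$ to the trace is
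\begin{equation}\label{eq:G}
\G_s(z)=\tr_{S^sV}\Big[\K(z)\,\bL_1(z-\theta_1)\cdots\bL_L(z-\theta_L)\,\hK(z)\,\bL_L(z+\theta_L)\cdots\bL_1(z+\theta_1)\Big].
\end{equation}
In Appendix~\ref{app:fusion} we show that
\begin{equation}\label{eq:GS}
\G_s(z)=\bS_s(z)\,F(z+s)/\alpha_s(z)\,.
\end{equation}

\subsection{Definition of the Q-operator}\label{sec:trace}

We want to sum \eqref{eq:G} over $s$. A definition that works for all boundaries is obtained by expanding at large $z$ with $z-p$ and $z-q$ fixed. Introduce one more variable $v$, and let
\begin{equation}
\bA=\CC[b,c,y]((z^{-1}))\,,\qquad b=z-q\,,\quad c=z-p\,,\quad y=v-q\,.
\end{equation}
This integral domain contains $\CC[z,p,q,v]$. It also contains the inverses of $z+p+j$, $z+q+j$ and $p+q+j$ for $j\in\mathbb Z$. Shifts of $z,p,q,v$ by constants act on $\bA$ as continuous automorphisms. The notation $f(z+1)$ always means that $p,q,v$ are kept fixed.

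On the eigenspace $\N_-=m$ the operator $\K$ is $O(z^{n-r_--m})$, and on $\hN_-=m$ the operator $\hK$ is $O(z^{-\hat r_--m})$. In both cases the coefficients of the expansion are polynomials in $b,c,\N$. So only finitely many $m$ contribute at each order in $z$. Let $\rho(g)$ denote the action of a matrix $g$ on the Fock space. The projector onto $\N_-=m$ is the coefficient of $\lambda^m$ in $\rho(\Pi+\lambda(1-\Pi))$. The entries of $\bE$ are derivatives of $\rho(g)$ at $g=1$. Moreover,
\[
\sum_{s\ge0}x^s\tr_{S^sV}\rho(g)=\det(1-xg)^{-1}\,.
\]
It follows that each power of $z$ in $\G_s$ multiplies finitely many monomials in $b,c,\theta$, the same for all $s$. The coefficient $f_s$ of each monomial satisfies
\begin{equation}\label{eq:rat}
\sum_{s\ge0}f_s\,x^s=\frac{\text{polynomial in }x}{\det(1-x\,\Pi\hat\Pi)^{j}}\qquad\text{for some } j\,.
\end{equation}
The leading term of the expansion is the scalar
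\begin{equation}\label{eq:lead}
\G_s(z)=(2z)^{-\kappa}z^{2L}\,\tr_{S^sV}\rho(\Pi\hat\Pi)+O(z^{2L-\kappa-1})\,.
\end{equation}

If $\Delta\neq0$, we define $\sum_sf_s$ as the value of \eqref{eq:rat} at $x=1$. For Hermitian $M,\hat M$ this is an absolutely convergent sum, because then $\|\Pi\hat\Pi\|<1$. If $\Delta=0$, the sum diverges. In that case $f_s$ is uniquely the sum of a polynomial $f^\infty_s$ in $s$ and a sequence whose generating function is regular at $x=1$. Replacing every $f_s$ by $f_s^\infty$ gives the divergent part $\G^\infty_s$. We define
\begin{equation}\label{eq:Q}
\Q(z)=\begin{cases}\ \sum_{s\ge0}\G_s(z)&\text{if }\Delta\ne0\,,\\[1mm] \ \G_s^\infty(z)\big|_{s=v-z}&\text{if }\Delta=0\,.\end{cases}
\end{equation}
Since $v-z=y-b$, the entries of $\Q$ lie in $\bA[\theta_1,\dots,\theta_L]$. The variable $v$ is a free parameter in the second case and does not occur in the first. Let
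\[
\cR=\CC[p,q,v]\big[(p+q+j)^{-1}:j\in\mathbb Z\big]\,,\qquad \cB=\cR[z(z-1)]\subset\bA\,.
\]

\begin{theorem}
For every $n\ge2$, every $L\ge0$ and every pair of involutions $M,\hat M$, with signs chosen so that $\kappa\ge0$, the following statements hold.
\begin{enumerate}
\item[(i)] The entries of $\Q(z)$ are polynomials in $z(z-1)$ and $\theta_1,\dots,\theta_L$ with coefficients in $\cR$. The determinant of $\Q(z)$ is not identically zero.
\item[(ii)] The operators $\Q(z)$ commute with each other and with all $\T_k(z')$ and $\bS_s(z')$.
\item[(iii)] They satisfy the TQ-equation
\begin{equation}\label{eq:TQ}
\sum_{k=0}^n(-1)^k\,\frac{\T_k(z)}{\alpha_k(z)}\,\Q(z+k)=\begin{cases}F(z)&\text{if }\Delta\neq0\,,\\0&\text{if }\Delta=0\,.\end{cases}
\end{equation}
\item[(iv)] Let $\kappa=0$ and $\Delta\ne0$. Then $\Delta\,\Q(z)$ is monic of degree $2L$ in $z$ and polynomial in $p,q$. Take complex values of the parameters with $2z,\,z+p,\,z+q,\,z\pm\theta_j\notin\mathbb Z$. The regulated trace $\sum_sx^s\G_s(z)$ converges for small $|x|$ and continues analytically along every path avoiding the zeros of $x\det(1-xM\hat M)$. Every branch equals $\Q(z)$ at $x=1$. For Hermitian $M,\hat M$ the series converges for $|x|<1$, and
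\begin{equation}\label{eq:abel}
\Q(z)=\lim_{x\uparrow1}\ \sum_{s\ge0}x^s\,\G_s(z)\,.
\end{equation}
\end{enumerate}
\end{theorem}

Poles at integer values of $p+q$ are already present in \cite{FS}. Part (iv) covers the chain \eqref{eq:H} whenever $\vec m\ne\vec m'$.

\section{Properties of the Q-operator}\label{sec:prop}

We first prove commutativity and the TQ-equation. We then evaluate the trace for $L=0$ and deduce polynomiality by induction on $L$. The analytic statement comes last. The determinant of $\Q$ is non-zero by \eqref{eq:lead}, since in both cases of \eqref{eq:Q} the leading term of $\Q$ is a non-zero scalar.

\subsection{Commutativity and the TQ-equation}

Put $C_k(z)=(-1)^k\T_k(z)/(\alpha_k(z)F(z))$. By \eqref{eq:GS}, relation \eqref{eq:wronski} becomes
\begin{equation}\label{eq:green}
\sum_{k=0}^nC_k(z)\,\G_{s-k}(z+k)=\delta_{s,0}\,.
\end{equation}
The coefficients do not depend on $s$. Both operations in \eqref{eq:Q} are linear over polynomials in $z,p,q,\theta$, and both send the sequence $\G_{s-k}(z+k)$ to $\Q(z+k)$. The first sends $\delta_{s,0}$ to $1$ and the second sends it to $0$. Clearing denominators in \eqref{eq:green} and applying them proves (iii).

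By \eqref{eq:GS}, each $\G_s(z)$ commutes with $\T_k(z')$ and $\G_{s'}(z')$. By linearity, so does $\Q(z)$. Once (i) is known, the same argument in the second variable gives $[\Q(z),\Q(z')]=0$. This proves (ii).

\subsection{Deforming the boundaries}\label{sec:deform}

The induction will involve derivatives with respect to $\hat M$, so we prove slightly more than (i). The pairs of involutions with given $r_\pm,\hat r_\pm$ form a smooth irreducible variety, in which the Hermitian pairs are Zariski dense. Expand $\G_s$ in local coordinates $t$ around the given pair. Each Taylor coefficient again has the property \eqref{eq:rat}, with $\Pi\hat\Pi$ taken at $t=0$. Applying \eqref{eq:Q} to each coefficient gives a formal power series in $t$, which we also call $\Q$. This operation commutes with derivatives in $t$ and with multiplication by $\CC[[t]]$. In particular \eqref{eq:TQ} still holds, the case being decided by $\Delta$ at $t=0$.

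We say that a series is \emph{over} a subspace of $\bA$ if all its coefficients in $t$ and $\theta$ have entries in that subspace. Our aim is to show that $\Q$ is over $\cB$. We will use the following observation:
\begin{equation}\label{eq:torsion}
\text{if } 0\ne d\in\CC[[t]]\text{ and } d\cdot X \text{ is over a subspace, then so is }X\,.
\end{equation}
To see this, apply any linear form on $\bA$ that vanishes on the subspace, and use that $\CC[[t]]$ has no zero divisors.

\subsection{The trace for the empty chain}\label{sec:empty}

Let $L=0$. Put $\eta=p+q$, and let $f^\sharp$ denote the result of adding $\frac12$ to each of $z,p,q,v$. Introduce two difference operators, the first in $z$ and the second in $v$:
\begin{align*}
Df&=\frac{(z+p)(z+q)f(z)-(z-p)(z-q)f(z+1)}{2z}\,,\\
D'f&=\frac{(v+p+r_-)(v+q+\hat r_-)f(v)-(v-p+r_+-1)(v-q+\hat r_+-1)f(v-1)}{2v+n-1}\,.
\end{align*}
Write $\G_s=(2z+2s+n-1)\,g_s$. In Appendix~\ref{app:trace} we prove, for all $M$ and $\hat M$,
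\begin{equation}\label{eq:contig}
\begin{split}
\frac{(z+p)(z+q)\G_s(z)-(z-p)(z-q)\G_{s-1}(z+1)}{2z}=(z+s+p+r_-)(z+s+q+\hat r_-)\,g_s^\sharp&\\
{}-(z+s-p+r_+-1)(z+s-q+\hat r_+-1)\,g_{s-1}^\sharp&\,.
\end{split}
\end{equation}
The coefficients do not depend on $t$, so we may treat one Taylor coefficient at a time. When \eqref{eq:contig} is summed over $s$, the total coefficient of $g_s^\sharp$ is $(2z+2s+n)(\eta+\kappa)$. The two cases of \eqref{eq:Q} therefore give
\begin{equation}\label{eq:empty}
D\Q=(\eta+\kappa)\,\Q^\sharp\quad(\Delta\ne0)\,,\qquad\quad Dg=D'g^\sharp\ \text{ with }\ g=\frac{\Q}{2v+n-1}\quad(\Delta=0)\,.
\end{equation}
These equations are diagonal in terms of
\[
u_i=(z-q)_i\,(1-z-q)_i\,,\qquad w_j=(v+q+\hat r_-)_j\,(q-v+1-\hat r_+)_j\,.
\]
Indeed, we have
\begin{equation}\label{eq:ushift}
(z+q)\,u_i(z)=(z+q-i)\,u_i^\sharp\,,\qquad (z-q)\,u_i(z+1)=(z-q+i)\,u_i^\sharp\,.
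\end{equation}
Together with the analogous identities for $w_j$ this gives
\begin{equation}\label{eq:diag}
Du_i=(\eta-i)\,u_i^\sharp\,,\qquad D'w_j^\sharp=(\eta+\kappa+1+j)\,w_j\,.
\end{equation}

Now $\bA=\CC[p-q,b,y]((\eta^{-1}))$. Both $u_iw_j$ and $u_i^\sharp w_j$ have the leading term
\[
(-1)^i\,\eta^{i+j}\,(b)_i\,(1-\hat r_+-y)_j\,,
\]
and the polynomials $(b)_i(1-\hat r_+-y)_j$ form a basis of $\CC[b,y]$. Hence every element of $\bA$ has a unique expansion $\sum\gamma_{ij}u_iw_j$, where $\gamma_{ij}\in\CC[p-q]((\eta^{-1}))$ and only finitely many terms exceed any given order in $\eta$. The same holds with $u_i^\sharp w_j$.

Let $\Delta=0$ and expand $g$ in this way. Equations \eqref{eq:empty} and \eqref{eq:diag} give
\[
(\eta-i)\,\gamma_{ij}(\eta)=(\eta+\kappa+1+j)\,\gamma_{ij}(\eta+1)\,.
\]
So the Laurent series $(\eta-i)_{\kappa+1+i+j}\,\gamma_{ij}$ is invariant under $\eta\to\eta+1$, and therefore lies in $\CC[p-q]$. Every non-zero term $\gamma_{ij}u_iw_j$ thus has the same order $\eta^{-\kappa-1}$. It follows that there are only finitely many of them. Since $u_i\in\cB$ and $\gamma_{ij}w_j\in\cR$, we conclude that $\Q$ is over $\cB$.

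For $\Delta\neq0$ the same argument shows that $\Q$ is a finite combination of the $u_i/(\eta-i)_{\kappa+i}$ with coefficients in $\CC[p-q]$. By \eqref{eq:lead} only $i=0$ occurs, and
\begin{equation}\label{eq:Q0}
\Q\big|_{L=0}=\frac1{\Delta\,(p+q)_\kappa}\,.
\end{equation}
For $M=\hat M=-1$ this is a case of Dougall's ${}_5F_4$ sum. The pole at $\Delta=0$ shows that the distinction made in \eqref{eq:Q} cannot be avoided.

\subsection{Polynomiality}

Let $L\ge1$, and assume that $\Q$ is over $\cB$ for $L-1$ sites.

\paragraph{Step 1: dependence on the inhomogeneities.}
Let $Z$ be the product standing between the two Lax operators of site $j$ in \eqref{eq:G}. Then
\begin{equation}\label{eq:theta}
\bL_j(z-\theta_j)\,Z\,\bL_j(z+\theta_j)=\bL_j(z)\,Z\,\bL_j(z)+\theta_j\,[\bE_j,Z]-\theta_j^2\,Z\,.
\end{equation}
So the coefficient of $\theta_j^2$ in $\Q$ is minus the Q-operator with site $j$ removed. The Lax operator is $GL(n)$-invariant, which gives
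\[
\rho(g)\,Z(\hat M)\,\rho(g)^{-1}=(g_{j+1}\cdots g_L)^{-1}\,Z(g\hat Mg^{-1})\,g_{j+1}\cdots g_L\,.
\]
Differentiate this at $g=1$. The entries of $[\bE_j,Z]$ become linear combinations of the entries of $Z$ and of their derivatives in $\hat M$. By the induction hypothesis the coefficients of $\theta_j$ and $\theta_j^2$ in $\Q$ are over $\cB$. Therefore
\begin{equation}\label{eq:X}
\Q-X\ \text{ is over }\cB\,,\qquad\text{where } X=\Q\big|_{\theta_1=\dots=\theta_L=0}\,.
\end{equation}

\paragraph{Step 2: two first-order equations.}
Put $A(z)=(z+p)(z+q)$, $\tilde\phi(z)=\prod_{j\ge2}(z^2-\theta_j^2)$ and
\[
U(z)=R_{12}(z-\theta_2)\cdots R_{1L}(z-\theta_L)\,\hat k_1(z)\,R_{1L}(z+\theta_L)\cdots R_{12}(z+\theta_2)\,,
\]
where all indices now label sites. From $R(0)=\PP$ and \eqref{eq:K} we find that $\T(z)=(2z+n)\,k_1U$ at $\theta_1=-z$, and $\T(z)=(2z+n)\,Uk_1$ at $\theta_1=z$. At both points $\alpha(z)=(2z+n)A(z)\tilde\phi(z+1)$, no $\alpha_k(z)$ vanishes, and $F(z)=0$. Moreover $\T_k(z)=0$ there for $k\ge2$, by \eqref{eq:Rfus}. The TQ-equation reduces to
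\begin{equation}\label{eq:first}
A(z)\,\tilde\phi(z+1)\,\Q(z)=\begin{cases}k_1(z)\,U(z)\,\Q(z+1)&\text{at }\theta_1=-z\,,\\ U(z)\,k_1(z)\,\Q(z+1)&\text{at }\theta_1=z\,.\end{cases}
\end{equation}

\paragraph{Step 3: common eigenvectors.}
For signs $\epsilon,\hat\epsilon$ let $V_{\epsilon\hat\epsilon}$ be the joint eigenspace of $M$ and $\hat M$. Consider also the row vectors $\ell$ with $\ell M=\epsilon\ell$ and $\ell\hat M=\hat\epsilon\ell$. For a generic pair, both spaces have bases with entries polynomial in $M,\hat M$. The two spaces are then dual to each other, because this is so for Hermitian pairs. Both vanish for $(\epsilon,\hat\epsilon)=(+,+)$, because $r_++\hat r_+=n-\kappa\le n$.

Take such a polynomial row vector $\ell$, and put
\[
D_\ell f=A(z)f(z)-(p+\epsilon z)(q+\hat\epsilon z)\,f(z+1)\,.
\]
The row vector $\ell^{\otimes L}$ is a left eigenvector of $k_1U$ and of $Uk_1$, with eigenvalue $(p+\epsilon z)(q+\hat\epsilon z)\tilde\phi(z+1)$. By \eqref{eq:first}, $D_\ell(\ell^{\otimes L}\Q)$ vanishes at $\theta_1=\pm z$. It is quadratic in $\theta_1$, and its leading coefficient is given by \eqref{eq:theta}. Removing the sites one by one, we obtain
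\begin{equation}\label{eq:row}
D_\ell\big(\ell^{\otimes L}\Q\big)=\phi(z)\,D_\ell\big(\Q|_{L=0}\big)\,\ell^{\otimes L}\,.
\end{equation}
The operator $D_\ell$ is injective on $\bA$, since for $(\epsilon,\hat\epsilon)\ne(+,+)$ its second coefficient has lower order than its first. The $u_i$ form an $\cR$-basis of $\cB$, and the $u_i^\sharp$ form an $\cR$-basis of $\cR[z^2]$. By \eqref{eq:ushift}, $D_\ell u_i$ equals $2z(\eta-i)u_i^\sharp$ for the signs $(-,-)$ and $2z(z+p)u_i^\sharp$ for $(+,-)$. The case $(-,+)$ follows by exchanging $p$ and $q$. In each case $D_\ell\cB$ is stable under multiplication by $z^2$. Hence \eqref{eq:row} and Section~\ref{sec:empty} show that $\ell^{\otimes L}\Q$ is over $\cB$.

\paragraph{Step 4: $X$ is a polynomial.}
Write $\equiv$ for equality up to a series over $\cR[z]$, and put $Y=X(z+1)$. By \eqref{eq:X} and \eqref{eq:first},
\[
A\,\tilde\phi(z+1)\,X\equiv k_1UY\equiv Uk_1Y\,.
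\]
Neither $X$ nor $Y$ depends on the inhomogeneities. The coefficient of $\theta_2^2\cdots\theta_L^2$ gives
\begin{equation}\label{eq:top}
AX\equiv k_1\hat k_1Y\equiv\hat k_1k_1Y\,.
\end{equation}
Next keep one $\theta_j$ with $j\ge2$, take the top coefficient in the others, and use \eqref{eq:top}. This gives $k_1\Omega Y\equiv0$ and $\Omega k_1Y\equiv0$, where
\begin{align*}
\Omega&=R_{1j}(z-\theta_j)\,\hat k_1\,R_{1j}(z+\theta_j)-\big((z+1)^2-\theta_j^2\big)\hat k_1\\
&=\theta_j\,\PP_{1j}(\hat k_1-\hat k_j)+z\,\PP_{1j}(\hat k_1+\hat k_j)+\hat k_j-(2z+1)\hat k_1\,.
\end{align*}
Let $h(z)=z(z^2-p^2)(z^2-q^2)$, and write $\sim$ if $\equiv$ holds after multiplication by a power of $h$. Factors $z$, $k_1$ and $\hat k_1$ on the left can then be cancelled.

Suppose that $Y'$ is independent of $\theta_j$ and $\Omega Y'\sim0$. The term linear in $\theta_j$ gives $\hat k_1Y'\sim\hat k_jY'$. The remaining terms then give $2z\hat k_1(\PP_{1j}-1)Y'\sim0$, so that $\PP_{1j}Y'\sim Y'$. Apply this to $Y'=Y$ and to $Y'=k_1Y$. The second choice yields $k_1Y\sim k_j\PP_{1j}Y\sim k_jY$. Together with \eqref{eq:top} we obtain $OY\sim0$ for each of the operators
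\begin{equation}\label{eq:ops}
O=[M_1,\hat M_1]\,,\quad 1-\PP_{1j}\,,\quad M_1-M_j\,,\quad \hat M_1-\hat M_j\qquad(2\le j\le L)\,.
\end{equation}

Both $M$ and $\hat M$ anticommute with $[M,\hat M]$. The kernel of this commutator is therefore invariant, and so it equals $\bigoplus V_{\epsilon\hat\epsilon}$. It follows that the common kernel of the operators \eqref{eq:ops} is $\bigoplus S^LV_{\epsilon\hat\epsilon}$. For a generic pair, finitely many of the row vectors $\ell^{\otimes L}$ of Step~3 separate the elements of this space, and $\ell^{\otimes L}Y\equiv0$. The operators \eqref{eq:ops} and these row vectors thus form a matrix with a left inverse that is rational in $M,\hat M$. Clearing its denominator and using \eqref{eq:torsion}, we get $h(z)^mY\equiv0$ for some $m$.

Shifting $z$ gives $h(z-1)^mX\equiv0$, while \eqref{eq:top} gives $A(z)h(z)^mX\equiv0$. The two multipliers are monic in $z$ and coprime over $\CC(p,q,v)$. Hence $X\equiv0$, and $\Q$ is over $\cR[z]$.

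\paragraph{Step 5: symmetry.}
We may now form $\Q(1-z)$. We have
\[
k(z)k(-z)=p^2-z^2\,,\qquad U(z)U(-z)=(q^2-z^2)\,\tilde\phi(z+1)\,\tilde\phi(z-1)\,.
\]
Replacing $z$ by $-z$ in either line of \eqref{eq:first} therefore shows that $\Q(1-z)$ satisfies the other line. So $W=\Q(z)-\Q(1-z)$ satisfies \eqref{eq:first}. It is independent of the inhomogeneities by \eqref{eq:X}, and $\ell^{\otimes L}W=0$ by Step~3. Step~4 applies to $W$ with equalities in place of congruences, and gives $h(z)^mW(z+1)=0$. Thus $W=0$ and $\Q$ is over $\cB$. This completes the induction. Setting $t=0$ proves (i).

\subsection{Degree and convergence}

Let $\kappa=0$. Then $\det(1-M\hat M)=2^n\Delta$. It suffices to check this for Hermitian pairs, which split into invariant planes and lines. The identity holds on each irreducible plane and on each line of type $(+,-)$ or $(-,+)$. Lines of types $(+,+)$ and $(-,-)$ occur equally often, and if they occur both sides vanish.

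Let also $\Delta\neq0$. Expand \eqref{eq:TQ} at $z=\infty$, now with $p,q,\theta$ fixed. We have $F=2^nz^{2L}+\dots$ and $\T_k/\alpha_k\to\tr_{\Lambda^kV}(M\hat M)$, and all coefficients of these expansions are polynomial in $p,q,\theta$. The alternating sum of the limits is $2^n\Delta\ne0$. The equation therefore determines the coefficients of $\Q$ from the top down, dividing only by $\Delta$. Hence $\Q=z^{2L}/\Delta+\dots$ is polynomial in $p,q$.

Let $\tau$ be the shift $z\to z+1$. Equation \eqref{eq:green} says that the formal series $\sum_s\G_s\tau^s$ is a right inverse of $\sum_kC_k\tau^k$. Since $C_0=1/F$ is invertible, it is also a left inverse:
\begin{equation}\label{eq:left}
\sum_{k=0}^n\G_{s-k}(z)\,C_k(z+s-k)=\delta_{s,0}\,.
\end{equation}
Fix the parameters as in (iv), so that all terms are finite. After multiplication by $F(z+s)$, this is a recurrence with coefficients rational in $s$. They tend to $(-1)^k\tr_{\Lambda^kV}(M\hat M)$ as $s\to\infty$. So $\G_s$ grows at most exponentially, and $\mathcal Z(x)=\sum_sx^s\G_s$ converges near $x=0$.

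Clearing denominators turns the recurrence into a linear differential equation for $\mathcal Z$ with polynomial coefficients. The coefficient of the highest power of $x\partial_x$ is $\det(1-xM\hat M)$. This gives the analytic continuation. For Hermitian pairs $M\hat M$ is unitary, so $\mathcal Z$ is holomorphic in the unit disc.

Finally, consider
\[
\mathcal Z_k(x)=\sum_{s\ge0}x^s\,\G_s(z)\,C_k(z+s)\,\Q(z+s+k)\,.
\]
The factor to the right of $\G_s$ is rational in $s$. By partial fractions, $\mathcal Z_k$ is a linear combination of functions obtained from $\mathcal Z$ by applying $x\partial_x$ and inverting operators $x\partial_x+\text{const}$. It therefore continues along the same paths. Equation \eqref{eq:TQ} gives $\sum_k\mathcal Z_k=\mathcal Z$, and \eqref{eq:left} gives $\sum_kx^k\mathcal Z_k=\Q(z)$. Hence
\begin{equation}
\mathcal Z(x)=\Q(z)+\sum_{k=1}^n(1-x^k)\,\mathcal Z_k(x)\,.
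\end{equation}
The point $x=1$ is regular, so $\mathcal Z(1)=\Q(z)$ on every branch. This proves (iv) and completes the proof of the theorem.

\section{Q-functions of the Heisenberg chain}\label{sec:heis}

Take $n=2$, $M=\vec m\cdot\vec\sigma$ and $\hat M=\vec m'\cdot\vec\sigma$, where the unit vectors may be complex. Then $\kappa=0$ and $\Delta=\frac12(1-\vec m\cdot\vec m')$. By Appendix~\ref{app:fusion}, $\T_2(z)=\alpha(-z-1)\,\alpha(z+1)$.

For $\Delta\ne0$ put $\mathsf Q(z)=\Delta\,\Q(z+1)$. It is monic of degree $L$ in $z(z+1)$, and \eqref{eq:TQ} becomes
\begin{equation}\label{eq:TQ2}
\T(z)\,\mathsf Q(z)=\alpha(z)\,\mathsf Q(z-1)+\alpha(-z-1)\,\mathsf Q(z+1)+2(\vec m\cdot\vec m'-1)\,z(z+1)\,\phi(z)\,\phi(z+1)\,.
\end{equation}
This is the inhomogeneous TQ-equation of \cite{CYSW,Nep}, now as an identity between operators. It holds for all $p,q,\theta_j$, including the homogeneous chain \eqref{eq:H}. The eigenvalues of $\mathsf Q$ are the Q-functions
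\[
Q(z)=\prod_{i=1}^L(z-\lambda_i)(z+\lambda_i+1)\,.
\]
Evaluating the eigenvalue form of \eqref{eq:TQ2} at $z=\lambda_i$ gives the inhomogeneous Bethe equations. For a single site, \eqref{eq:first} gives
\[
\mathsf Q(z)=z(z+1)-\theta_1^2+\Delta^{-1}\big(p\,\hat\Pi+q\,\Pi+\theta_1[\hat\Pi,\Pi]\big)\,.
\]

For $\Delta=0$ the operator $\Q(z+1)$ satisfies \eqref{eq:TQ2} without the last term. Consider the setting of \cite{FS}, where $M=\hat M=\sigma^3$ and $\theta_j=0$. It is shown there that the oscillator trace $\Q_+(z)$ solves the same equation, and that on the $m$-magnon sector it is a polynomial with leading term $z^{2m}/(2m-L-p-q)$.

Comparing leading coefficients shows that a non-zero vector-valued polynomial solution of degree $d$ in this sector must satisfy
\[
(d-2m)\,(d+2m-2L-2p-2q)=0\,.
\]
For generic $p+q$ such a solution is therefore determined by its coefficient of $z^{2m}$. It follows that
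\begin{equation}
\Q(z+1)=\Q_+(z)\,\mathbf C(v)\,,
\end{equation}
where $\mathbf C(v)$ is independent of $z$, and generically invertible by (i). Changing the signs of $M,\hat M,p,q$ gives $\Q_-$ in the same way. So \eqref{eq:Q} contains both operators of \cite{FS}, up to normalisation.

\section{Summary and outlook}\label{sec:out}

One oscillator trace yields a polynomial Q-operator for every open rational $\mathfrak{gl}(n)$ chain of the form considered in Section~\ref{sec:chain}. The number $\det(1-\Pi\hat\Pi)$ decides whether its TQ-equation is inhomogeneous or homogeneous. The inhomogeneous term has a simple origin: $F=\G_0$ is the contribution of the Fock vacuum. This answers the question of \cite{FS} on non-diagonal boundaries, and it does so for every rank.

Some points remain open. We have not treated the non-diagonalisable boundary matrices $p+zM$ with $M^2=0$. Outside the range of part (iv), the trace is defined through the expansion of Section~\ref{sec:trace}. There we have proved that the result is a polynomial, but we have not determined its degree in general, nor studied the sum over $s$ at fixed parameters. For $n>2$ we have not constructed the Q-operators of the deeper nesting levels. It would also be natural to look for a trigonometric version of \eqref{eq:Kops}.

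\appendix

\section{Fusion}\label{app:fusion}

\subsection{Products of transfer matrices}

With $\bar z=-z-n/2$ we have $\cK(z)=p-\frac12\tr M-\bar zM$ and $\bar R_{ij}=R_{ij}(\bar z_i+\bar z_j)$. For arbitrary $z_1,\dots,z_s$, the bulk and boundary Yang-Baxter equations therefore give
\begin{equation}\label{eq:exch}
\begin{aligned}
R_{i,i+1}(z_i-z_{i+1})\,\cU_{[s]}&=\cU'_{[s]}\,R_{i,i+1}(z_i-z_{i+1})\,,\\
\cK_{[s]}\,R_{i,i+1}(z_{i+1}-z_i)&=R_{i,i+1}(z_{i+1}-z_i)\,\cK'_{[s]}\,.
\end{aligned}
\end{equation}
The prime exchanges the spaces $i$ and $i+1$ together with their parameters. If $z_{i+1}=z_i+1$, both $\cU_{[s]}$ and $\cK_{[s]}$ thus preserve $W_i=\ker R_{i,i+1}(-1)=\operatorname{im}R_{i,i+1}(1)$. In particular they act on $S^sV=\bigcap W_i$, on $\Lambda^sV=V^{\otimes s}/\sum W_i$, and on $\Lambda^kV\otimes S^{s-k}V$.

Split the auxiliary spaces into $I=\{1,\dots,k\}$ and $J=\{k+1,\dots,s\}$. Then
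\[
\cU_{[s]}=\cU_I\,R_{IJ}\,\cU_J\,,\qquad \cK_{[s]}=\cK_J\,\bar R_{IJ}\,\cK_I\,,
\]
where $R_{IJ}$ and $\bar R_{IJ}$ collect the factors of \eqref{eq:fused} with $i\in I$ and $j\in J$. By the Yang-Baxter equation they preserve each $W_i$ with $i\ne k$. Crossing unitarity, $R^{t_2}(u)R^{t_2}(-u-n)=\zeta(u)$, gives
\[
R_{IJ}^{t_J}\,\bar R_{IJ}^{t_J}=\prod_{i\in I,\,j\in J}\zeta(z_i+z_j)\,.
\]
This identity descends to $W=\Lambda^kV$ or $W=S^kV$ in the first block. Consequently
\[
\tr_W\big(\bar R_{IJ}\,\cK_I\,\cU_I\,R_{IJ}\big)=\prod_{i\in I,\,j\in J}\zeta(z_i+z_j)\ \tr_W\cK_I\,\cU_I\,.
\]
So the normalised trace over $W\otimes W'$ is the product of the transfer matrices of the two blocks.

If the two blocks start at independent points $z$ and $z'$, they can be exchanged with \eqref{eq:exch}. The two intertwiners are inverse to each other up to a scalar, and they respect the $W_i$ inside each block. This proves commutativity, as in \cite{Skl}.

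If $z'=z+k$, we get $\T_{\Lambda^kV\otimes S^{s-k}V}(z)=\T_k(z)\,\bS_{s-k}(z+k)$. For $s\ge1$ the Koszul complex
\[
0\to S^sV\to V\otimes S^{s-1}V\to\Lambda^2V\otimes S^{s-2}V\to\dots\to\Lambda^sV\to0
\]
is exact. Its maps are induced by the identity of $V^{\otimes s}$, so they commute with $\cK_{[s]}\cU_{[s]}$. The alternating sum of the traces vanishes, which is \eqref{eq:wronski}.

\subsection{Proof of \eqref{eq:GS}}

By the Yang-Baxter equation, $\cU_{[s]}$ is the fused matrix $\hat k_{[s]}=\cU_{[s]}|_{L=0}$ placed between two fused single-row monodromies. Each site $l$ enters these through
\begin{equation}\label{eq:Rfus}
R_{1l}(u)R_{2l}(u+1)\cdots R_{sl}(u+s-1)=\begin{cases}(u+1)_{s-1}\,\bL_l(u)&\text{on }S^sV\,,\\ (u)_{s-1}\big(u+s-1+\sum_i\PP_{il}\big)&\text{on }\Lambda^sV\,,\end{cases}
\end{equation}
with $u=z\mp\theta_l$. Put $a=z+q$ and $b=z-q$. We claim that on $S^sV$
\begin{equation}\label{eq:kfus}
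\hat k_{[s]}=\lambda\,\prod_{i<j}(z_i+z_j+1)\,,\qquad \lambda=(-1)^{\hN_-}(a)_{\hN_+}(b)_{\hN_-}=(z+q)_{\hat r_-+s}\,\hK(z)\,.
\end{equation}
This is clear for $s=1$. For $s\ge2$, equation \eqref{eq:Rfus} gives, on $V\otimes S^{s-1}V$,
\[
\hat k_{[s]}(z)=(2z+2)_{s-2}\;\hat k_1(z)\,\bL_1(2z+1)\,\hat k_{[s-1]}(z+1)\,.
\]
Use an eigenbasis $e_i$ of $\hat M$. A monomial $f\in S^sV$ corresponds to $\sum_ie_i\otimes\oa_if$. By induction, and apart from its scalar prefactor, the last factor multiplies the $i$-th term by
\[
\lambda_+=\frac{\lambda\,(b+\hN_-)}{ab}\qquad\text{or}\qquad\lambda_-=-\frac{\lambda\,(a+\hN_+)}{ab}\,,
\]
according to the sign of $e_i$. Here the number operators are evaluated on $f$. Since $\bL(2z+1)_{ij}=2z\delta_{ij}+\oa_i\oad_j$, the next factor turns $\lambda_\pm$ into $2z\lambda_\pm+\hN_+\lambda_++\hN_-\lambda_-$. This equals $(2z+s)\lambda/a$ for the upper sign and $-(2z+s)\lambda/b$ for the lower. Multiplying by the eigenvalues $a$ and $-b$ of $\hat k_1$ proves \eqref{eq:kfus}.

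The product $\cK_{[s]}$ has the same form as $\hat k_{[s]}$, with the spaces in reverse order and the parameters $\bar z_s,\dots,\bar z_1$. On $S^sV$ it therefore equals
\[
(-1)^{\N_-}\,(z+p+r_-+\N_-)_{\N_+}\,(z-p+r_++\N_+)_{\N_-}\,\prod_{i<j}(1-n-z_i-z_j)\,.
\]
The expression in front of the product is $(z+p)_{r_-+s}\,\K(z)/\big((2z+2s+n-1)(2z+s)_{n-1}\big)$. The remaining scalars telescope:
\[
\prod_{i<j}\frac{(z_i+z_j+1)(z_i+z_j+n-1)}{(z_i+z_j)(z_i+z_j+n)}=\frac{(2z+s)_{n-1}}{(2z+2s)_{n-1}}\,\prod_{j=0}^{s-1}\frac{2z+2j+n}{2z+2j+1}\,.
\]
Including the factor $\phi(z+1)\cdots\phi(z+s-1)$ from \eqref{eq:Rfus}, we obtain \eqref{eq:GS} for $s\ge1$. For $s=0$ it reads $\G_0=F$, which is immediate.

Finally let $n=2$ and let $M,\hat M$ be traceless. On $\Lambda^2V$ one computes
\[
\hat k_{[2]}=2z\big(q^2-(z+1)^2\big)\,,\qquad \cK_{[2]}=-(2z+4)\big(p^2-(z+1)^2\big)\,,
\]
and the sites contribute $\phi(z)\phi(z+2)$. Dividing by $\zeta(2z+1)$ gives $\T_2(z)=\alpha(-z-1)\alpha(z+1)$.

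\section{Proof of the trace identity \eqref{eq:contig}}\label{app:trace}

Put $a=z+q$, $b=z-q$, $c=z-p$, $d=z+p$ and $\nu=2z+2s+n-1$. Write $\tr_s$ for the trace over $S^sV$, and define
\[
A_{c,d}=\frac{(-1)^{\N_-}}{\Gamma(c+r_++\N_+)\,\Gamma(d+r_-+\N_-)}\,,\qquad B_{a,b}=(-1)^{\hN_-}\,\Gamma(a+\hN_+)\,\Gamma(b+\hN_-)\,.
\]
With $H_s=\tr_sA_{c,d}B_{a,b}$ we have $H_s^\sharp=\tr_sA_{c,d+1}B_{a+1,b}$ and
\begin{equation}\label{eq:gH}
g_s=(2z+s)_{n-1}\,\frac{\Gamma(d)\,\Gamma(c+r_++s)}{\Gamma(b)\,\Gamma(a+\hat r_-+s)}\,H_s\,.
\end{equation}
The operations $X^\uparrow=\sum_i\oad_iX\oa_i$ and $X^\downarrow=\sum_i\oa_iX\oad_i$ do not depend on the basis of $V$. By cyclicity,
\begin{equation}\label{eq:cyc}
\tr_s\big(X^\uparrow Y\big)=\tr_{s-1}\big(XY^\downarrow\big)\,.
\end{equation}
In an eigenbasis of $M$ we find, for a function $f(\N_+,\N_-)$,
\begin{align*}
f^\uparrow&=\N_+\,f(\N_+-1,\N_-)+\N_-\,f(\N_+,\N_--1)\,,\\
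f^\downarrow&=(\N_++r_+)\,f(\N_++1,\N_-)+(\N_-+r_-)\,f(\N_+,\N_-+1)\,,
\end{align*}
and likewise for $\hat M$. Using $a+b=c+d=2z$, this gives
\begin{align*}
B_{a+1,b+1}^\uparrow&=2z\,B_{a+1,b}-a(2z+s)\,B_{a,b}&&\text{on }S^sV\,,\\
A_{c,d}^\downarrow&=2z\,A_{c,d+1}-c(2z+s+n-1)\,A_{c+1,d+1}&&\text{on }S^{s-1}V\,,\\
A_{c,d+1}^\uparrow&=(d+r_-+s)(2z+s+n-1)\,A_{c,d+1}-\nu\,A_{c,d}&&\text{on }S^sV\,,\\
B_{a+1,b}^\downarrow&=(b+\hat r_++s-1)(2z+s)\,B_{a+1,b}-\nu\,B_{a+1,b+1}&&\text{on }S^{s-1}V\,.
\end{align*}
Put $\Theta=\tr_sA_{c,d}B_{a+1,b}-\tr_{s-1}A_{c,d+1}B_{a+1,b+1}$. Applying \eqref{eq:cyc} to the first two lines, and then to the last two, yields
\begin{align*}
2z\,\Theta&=a(2z+s)\,H_s(z)-c(2z+s+n-1)\,H_{s-1}(z+1)\,,\\
\nu\,\Theta&=(d+r_-+s)(2z+s+n-1)\,H_s^\sharp-(b+\hat r_++s-1)(2z+s)\,H_{s-1}^\sharp\,.
\end{align*}
Eliminate $\Theta$ and multiply by
\[
(2z+s+1)_{n-2}\,\frac{\Gamma(d+1)\,\Gamma(c+r_++s)}{\Gamma(b)\,\Gamma(a+\hat r_-+s)}\,.
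\]
By \eqref{eq:gH}, the result is \eqref{eq:contig}.

\end{document}
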